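\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[$\mathrm{A}_2$ Bressoud and Andrews--Schilling--Warnaar identities]{$\mathrm{A}_2$ Bressoud Identities and the Missing Andrews--Schilling--Warnaar Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $\mathrm{A}_2$ analogues of Bressoud's even moduli identities. They are manifestly positive multisums for principal characters of $\mathrm{A}_2^{(1)}$ at every level divisible by $3$, the levels left out of Warnaar's $\mathrm{A}_2$ Andrews--Gordon identities. We also complete the list of Andrews--Schilling--Warnaar identities for all moduli. For each three-row profile not covered by the Kanade--Russell conjecture, we write the bivariate generating function of cylindric partitions as an explicit signed sum of at most eight Andrews--Schilling--Warnaar multisums. The main tools are two short lemmas which change the parameter of bilateral $\mathrm{A}_2$ Bailey pairs.
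\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Bailey chain~\cite{A84} and the Bailey lattice~\cite{AAB} turn a single finite summation into an infinite family of identities of the Rogers--Ramanujan type. To state the best known of these families, we write
\[
(a)_\infty=(a;q)_\infty:=\prod_{j\geq0}(1-aq^j),\qquad (a)_n=(a;q)_n:=\frac{(a;q)_\infty}{(aq^n;q)_\infty},
\]
so that $1/(q)_n=0$ for $n<0$, and
\[
\qbin{n}{j}=\qbin{n}{j}_q:=\frac{(q)_n}{(q)_j(q)_{n-j}},\qquad
\theta(a_1,\dots,a_r;q):=\prod_{i=1}^r(a_i;q)_\infty(q/a_i;q)_\infty .
\]
All series are formal, and limits are taken coefficientwise.

\begin{Theorem}[Andrews--Gordon and Bressoud identities~\cite{A74,Br}]\label{thm:AGB}
Let $k\geq1$, $0\leq a\leq k$ and $\tau\in\{0,1\}$, and set $K=2k+\tau+2$. Then
\[
\sum_{\la_1\geq\dots\geq\la_k\geq0}\frac{q^{\la_1^2+\dots+\la_k^2+\la_{a+1}+\dots+\la_k}}{(q)_{\la_1-\la_2}\cdots(q)_{\la_{k-1}-\la_k}(q^{2-\tau};q^{2-\tau})_{\la_k}}
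=\frac{(q^K;q^K)_\infty}{(q)_\infty}\,\theta(q^{a+1};q^K).
\]
\end{Theorem}

The odd moduli are due to Andrews and the even ones to Bressoud. Together they give a manifestly positive multisum for each principal character of $\mathrm{A}_1^{(1)}$. The search for the corresponding results for $\mathrm{A}_2^{(1)}$ began with the $\mathrm{A}_2$ Bailey lemma of Andrews, Schilling and Warnaar~\cite{ASW}. It is now usually phrased in terms of the cylindric partitions of Gessel and Krattenthaler~\cite{GK}.

A \emph{profile} of level $d$ is a triple $c=(c_0,c_1,c_2)$ of non-negative integers with sum $d$. A \emph{cylindric partition} of profile $c$ is a triple of partitions $\pi=(\pi^{(0)},\pi^{(1)},\pi^{(2)})$ such that
\[
\pi^{(i)}_j\geq\pi^{(i+1)}_{j+c_{i+1}}\qquad\text{for all } i\in\Z/3\Z \text{ and } j\geq1 .
\]
Denote by $|\pi|$ the sum of its entries and by $\max(\pi)$ the largest one, and set
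\[
F_c(z):=\sum_\pi z^{\max(\pi)}q^{|\pi|},\qquad H_c(z):=\frac{(zq)_\infty}{(q)_\infty}F_c(z).
\]
These series are invariant under rotations of $c$. With the modulus $K=d+3$, Borodin's product formula~\cite{Bor} reads
\begin{equation}\label{eq:borodin}
H_c(1)=F_c(1)=\frac{(q^K;q^K)_\infty^2}{(q)_\infty^3}\,\theta(q^{c_0+1},q^{c_1+1},q^{c_2+1};q^K).
\end{equation}
Moreover $(q)_\infty F_c(1)$ is the principal character of the standard $\mathrm{A}_2^{(1)}$-module with labels $c$, see~\cite{FW,W1}.

From now on we write
\[
d=3k+\tau,\qquad k\geq1,\qquad \tau\in\{-1,0,1\}.
\]
For $n,m\geq0$, let
\begin{equation}\label{eq:g}
g_{n,m}:=\frac{q^{\tau(\tau-1)nm}}{(q)_{n+m}(q)_{n+m+1}}\qbin{n+m}{n}_{q^{3-2\tau^2}} .
\end{equation}
For a function $w$ of $\la=(\la_1,\dots,\la_k)$ and $\mu=(\mu_1,\dots,\mu_k)$, define
\[
S[w]:=\sum_{\substack{\la_1\geq\dots\geq\la_k\geq0\\ \mu_1\geq\dots\geq\mu_k\geq0}}
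\frac{z^{\la_1}q^{\sum_{i=1}^k(\la_i^2-\la_i\mu_i+\mu_i^2)}}{\prod_{i=1}^{k-1}(q)_{\la_i-\la_{i+1}}(q)_{\mu_i-\mu_{i+1}}}\,g_{\la_k,\mu_k}\,w(\la,\mu).
\]
When $w$ is a Laurent monomial in $q$, the $q^{\la_i}$ and the $q^{\mu_i}$, we call $S[w]$ an \emph{ASW multisum}.

The identities of~\cite{ASW} reach about $k$ profiles at each level. Kanade and Russell~\cite{KR} posed the problem of completing the list, and conjectured the next result. Warnaar~\cite{W2} proved it for $z=1$ with his $\mathrm{A}_2$ Bailey tree, and Chern, Nguyen, Tran and Wakhare~\cite{CNTW} recently settled the bivariate case.

\begin{Theorem}[Kanade--Russell identities]\label{thm:KR}
For $0\leq a,b\leq k$, set
\begin{equation}\label{eq:kappa}
\kappa_{a,b}:=q^{\la_{a+1}+\dots+\la_k+\mu_{b+1}+\dots+\mu_k}\bigl(1-q^{\la_a+\mu_b+1}\bigr).
\end{equation}
Then $H_{(d-a-b,a,b)}(z)=S[\kappa_{a,b}]$, where $q^{\la_0}$ is read as $(1-z)q^{\la_1}$ and $q^{\mu_0}$ as $0$.
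\end{Theorem}

Up to rotation, this covers the profiles with at most one entry larger than $k$. The other profiles have exactly two such entries, and are said to lie \emph{below the line}. Asymptotically, they make up one third of all profiles.

Kanade and Russell showed that the Corteel--Welsh recurrences~\cite{CW} determine the missing series at any fixed level, and they proved complete sets of identities for the moduli $5$ to $8$ and $10$. Uncu~\cite{U} treated the moduli $11$ and $13$ by computer. For $z=1$ and $\tau=0$, Warnaar~\cite[Section~6]{W2} obtained all the missing identities, using a theta function relation noticed in~\cite{KR}. To our knowledge, no general formula was available for $\tau=\pm1$, even at $z=1$, nor for general $z$ when $\tau=0$. Our first theorem treats all these cases. We write $\chi(P)=1$ if $P$ is true and $\chi(P)=0$ otherwise.

\begin{Theorem}[the missing Andrews--Schilling--Warnaar identities]\label{thm:below}
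Let $c$ be a profile of level $3k+\tau$ with $c_0>k$ and $c_1>k$. Set $b=c_2$ and $p=c_0+c_2-k$, so that $b<p<k+\tau$. For $b<h<k$, define
\begin{align*}
w_h:={}&q^{b+(\la_1+\dots+\la_k)-(\mu_1+\dots+\mu_b)-(\mu_1+\dots+\mu_h)}\\
&\times\bigl(1-q^{\la_h+\mu_k+1}-q^{\mu_h+\mu_k-\la_{h+1}}+q^{\mu_h+\mu_{k-1}+\mu_k+1}\bigr),
\end{align*}
and let
\[
w_k:=q^{\mu_{b+1}+\dots+\mu_k}\bigl(1+\tau q^{\mu_k+1}(1-q^{\la_k})\bigr),\qquad w_{k+1}:=q^{\mu_{b+1}+\dots+\mu_k}.
\]
Then, with $q^{\mu_0}$ read as $0$,
\begin{equation}\label{eq:below}
H_c(z)=S\bigl[w_p-q^{\mu_b+\chi(p+1\geq k)}w_{p+1}\bigr].
\end{equation}
In particular, at $z=1$ the right-hand side equals the product~\eqref{eq:borodin}.
\end{Theorem}

No order is assumed between $c_0$ and $c_1$, so Theorems~\ref{thm:KR} and~\ref{thm:below} exhaust all profiles. Thus every $H_c(z)$ is a signed sum of at most eight ASW multisums, whatever the level.

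A second difficulty with ASW multisums is that they give the principal character divided by $(q)_\infty$, which hides its positivity. This factor was removed for modulus $7$ in~\cite{ASW,CW} and for modulus $8$ in~\cite{CDU}. Warnaar~\cite{W1,W2} then removed it for all moduli not divisible by $3$. His $\mathrm{A}_2$ Andrews--Gordon identities include manifestly positive multisums for the most balanced profile and for the profiles $(d-a,a,0)$ with $0\leq a\leq k$.

The moduli divisible by $3$, which play the role of the even moduli in Theorem~\ref{thm:AGB}, were left open. For them, we only know of positive multisums of Andrews--Gordon type at level $3$, see Tsuchioka~\cite{Ts}. Our second theorem gives both of Warnaar's families for all these moduli. It involves the $q$-trinomial coefficients $T_{n,j}$ defined by
\begin{equation}\label{eq:T}
\prod_{i=1}^n\bigl(1+xq^i+x^2q^{2i}\bigr)=\sum_{j=0}^{2n}T_{n,j}\,x^j,
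\end{equation}
which are polynomials in $q$ with non-negative coefficients.

\begin{Theorem}[$\mathrm{A}_2$ Bressoud identities]\label{thm:bressoud}
For $k\geq1$, $0\leq a\leq k$ and $\eta\in\{0,1\}$, set
\begin{align*}
R_{a,\eta}(z):={}&\sum_{\la_1\geq\dots\geq\la_k\geq0}\ \sum_{j=0}^{2\la_k}\ \sum_{\nu_1,\dots,\nu_k\geq0}
\frac{z^{\la_1}q^{\sum_{i=1}^k(\la_i^2-\la_i\nu_i+\nu_i^2+\eta\nu_i)+\la_{a+1}+\dots+\la_k+j\nu_k}}{(q)_{\la_1-\la_2}\cdots(q)_{\la_{k-1}-\la_k}(q^3;q^3)_{\la_k}}\\
&\times T_{\la_k,j}\qbin{2\la_k-j}{\nu_k}\prod_{i=1}^{k-1}\qbin{\la_i-\la_{i+1}+\nu_{i+1}+j\chi(i=k-1)}{\nu_i}.
\end{align*}
Then
\[
(zq)_\infty F_{(k,k,k)}(z)=R_{k,0}(z)\qquad\text{and}\qquad (zq)_\infty F_{(3k-a,a,0)}(z)=R_{a,1}(z).
\]
In particular, with $K=3k+3$,
\[
R_{k,0}(1)=\frac{(q^{k+1};q^{k+1})_\infty^3}{(q)_\infty^2(q^K;q^K)_\infty}\qquad\text{and}\qquad
R_{a,1}(1)=\frac{(q^K;q^K)_\infty^2}{(q)_\infty^2}\,\theta(q,q^{a+1},q^{a+2};q^K).
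\]
\end{Theorem}

The factor $(q^3;q^3)_{\la_k}$ takes the place of Bressoud's $(q^2;q^2)_{\la_k}$. In Corollary~\ref{cor:fifth}, we also find a manifestly positive multisum for the profiles $(2k,k+1,0)$, which lie below the line. For $k=1$, this is the profile of the fifth $\mathrm{A}_2$ Rogers--Ramanujan identity, conjectured in~\cite{FFW} and proved in~\cite{CW}. Warnaar~\cite[Section~2]{W1} pointed out that it is missing from his infinite families.

In rank one, a step of the Bailey lattice splits into the Bailey lemma and an elementary change of parameter. Such changes were given by Lovejoy~\cite{Lo} and McLaughlin~\cite{M}, and Dousse, Jouhet and Konan~\cite{DJK} carried out the splitting for bilateral pairs. We use the same technique in rank two, where the parameter takes three values. Passing through these values in one direction gives the multisums produced by Warnaar's tree. The new step is that the change of parameter~\eqref{eq:key1a} has a two-term converse~\eqref{eq:key1b}. This lets us rotate the profile in the middle of a Bailey chain and then resume the chain, which takes us below the line.

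Section~\ref{sec:pairs} introduces our Bailey pairs and proves the two key lemmas. Theorem~\ref{thm:below} is proved in Section~\ref{sec:below} and Theorem~\ref{thm:bressoud} in Section~\ref{sec:bressoud}, and Section~\ref{sec:end} collects some questions. The only results quoted without proof are~\eqref{eq:borodin}, \eqref{eq:J}, \eqref{eq:sym} and Euler's identity $\sum_{n\geq0}z^n/(q)_n=1/(z)_\infty$.

\section{Bilateral $\mathrm{A}_2$ Bailey pairs}\label{sec:pairs}

\subsection{The $\mathrm{A}_2$ Bailey lemma}

The coordinates of $\Z^3$ are indexed by $0,1,2$ modulo $3$. We write $e_0,e_1,e_2$ for the standard basis, $\|y\|^2=y\cdot y$, and $Q=\{y\in\Z^3: y_0+y_1+y_2=0\}$. For $n,m\in\Z$ and $y\in\Z^3$, let
\[
\Phi_{n,m}(y):=\frac{(q)_{n+m}}{\prod_{i=0}^2(q)_{n-y_i}(q)_{m+y_i}}
\]
if $-m\leq y_i\leq n$ for all $i$, and $\Phi_{n,m}(y):=0$ otherwise. This is a symmetric function of $y$. We say that $(\alpha,\beta)$ is a \emph{bilateral $\mathrm{A}_2$ Bailey pair relative to $v\in\Z^3$} if
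\begin{equation}\label{eq:pair}
\beta_{n,m}=\sum_{y\in Q}\alpha(y)\,\Phi_{n+v_0,m-v_2}(y+v)\qquad\text{for all } n,m\in\Z.
\end{equation}
The sum is finite, and $\beta_{n,m}$ vanishes when $n$ or $m$ is sufficiently negative. For integers $i,j$, we can therefore define an operator $B^{i,j}$ by the finite sum
\[
(B^{i,j}\beta)_{n,m}:=\sum_{r\leq n,\ s\leq m}\frac{q^{r^2-rs+s^2+ir+js}}{(q)_{n-r}(q)_{m-s}}\,\beta_{r,s}.
\]

The Bailey lemma of~\cite{ASW} amounts to the following summation, see~\cite[Section~4]{W2}. Let
\[
J_{n,m}(x,x'):=\frac{(xx'q)_{n+m}}{(q)_n(xq)_n(xx'q)_n\,(q)_m(x'q)_m(xx'q)_m}
\]
for $n,m\geq0$, and $J_{n,m}:=0$ otherwise. Then
\begin{equation}\label{eq:J}
\sum_{r\leq n,\ s\leq m}\frac{x^r(x')^sq^{r^2-rs+s^2}}{(q)_{n-r}(q)_{m-s}}J_{r,s}(x,x')=J_{n,m}(x,x').
\end{equation}
For our pairs, it takes the following form.

\begin{Theorem}[$\mathrm{A}_2$ Bailey lemma]\label{thm:bailey}
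If $(\alpha,\beta)$ is a bilateral $\mathrm{A}_2$ Bailey pair relative to $v$, then the same holds for
\[
\alpha'(y)=q^{\|y\|^2/2+v\cdot y}\alpha(y),\qquad \beta'=B^{v_0-v_1,\,v_1-v_2}\beta .
\]
\end{Theorem}

\begin{proof}
By linearity, we may work with a single $y\in Q$. Let $t$ be the decreasing rearrangement of $y+v$, and set $i=t_0-t_1$ and $j=t_1-t_2$. With $r'=r+v_0-t_0$ and $s'=s-v_2+t_2$, we have
\[
\Phi_{r+v_0,s-v_2}(y+v)=\frac{J_{r',s'}(q^i,q^j)}{(q)_i(q)_j(q)_{i+j}}.
\]
Moreover $v+(r,s-r,-s)=t+(r',s'-r',-s')$. Taking squared norms gives
\[
r^2-rs+s^2+(v_0-v_1)r+(v_1-v_2)s=r'^2-r's'+s'^2+ir'+js'+\tfrac12\|y\|^2+v\cdot y,
\]
and the claim is~\eqref{eq:J} with $(x,x')=(q^i,q^j)$.
\end{proof}

\subsection{Bailey pairs indexed by profiles}

For $y\in Q$, the differences $y_0-y_1$, $y_1-y_2$ and $y_2-y_0$ have the same residue $t$ modulo $3$. Let $\varepsilon(y)=1,-1,0$ according as $t=0,1,2$. For $c\in\Z^3$, negative entries being allowed, define
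\[
\alpha^c(y):=\varepsilon(y)\,q^{\sum_{i=0}^2(c_i+1)E_i(y)},\qquad\text{where}\qquad E_i(y):=\frac{\|y\|^2}{6}+\frac{y_i-y_{i-1}}{3}.
\]
As $3E_i(y)\equiv t^2-t\pmod 3$, the exponent is an integer whenever $\varepsilon(y)\neq0$. From $E_i-E_{i+1}=y_i$ and $E_0+E_1+E_2=\|y\|^2/2$, we get
\begin{equation}\label{eq:shift}
q^{y_i}\alpha^c(y)=\alpha^{c+e_i-e_{i+1}}(y),\qquad q^{\|y\|^2/2}\alpha^c(y)=\alpha^{c+(1,1,1)}(y).
\end{equation}

For a finitely supported function $f$ on $Q$, write $\br{f}_c:=\sum_{y\in Q}\alpha^c(y)f(y)$. Let $\rho=(1,0,-1)$. The sequences paired with $\alpha^c$ relative to $0$, $-e_2$ and $\rho$ are respectively
\[
\Theta^c_{n,m}:=\br{\Phi_{n,m}(y)}_c,\qquad
\Lambda^c_{n,m}:=\br{\Phi_{n,m+1}(y-e_2)}_c,\qquad
\Omega^c_{n,m}:=\br{\Phi_{n+1,m+1}(y+\rho)}_c .
\]
All three vanish if $n<0$ or $m<0$. For $\Theta$ and $\Lambda$ this is clear from the support of $\Phi$. For $\Omega$, only $y=-\rho$ could contribute, and $\varepsilon(-\rho)=0$. Theorem~\ref{thm:bailey} and~\eqref{eq:shift} give three Bailey chains:
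\begin{equation}\label{eq:chains}
B^{0,0}\Theta^c=\Theta^{c+(1,1,1)},\qquad B^{0,1}\Lambda^c=\Lambda^{c+(2,1,0)},\qquad B^{1,1}\Omega^c=\Omega^{c+(3,0,0)}.
\end{equation}
The substitutions $y\mapsto(y_1,y_2,y_0)$ and $y\mapsto(-y_2,-y_1,-y_0)$ preserve $\varepsilon$. The first permutes the $E_i$ cyclically, and the second fixes $E_0$ and exchanges $E_1$ and $E_2$. Hence
\begin{equation}\label{eq:symmetry}
\Theta^{(c_0,c_1,c_2)}_{n,m}=\Theta^{(c_1,c_2,c_0)}_{n,m}=\Theta^{(c_0,c_2,c_1)}_{m,n}.
\end{equation}

\subsection{Two key lemmas}

Set $x_0=q^{y_0+1}$, $x_1=q^{y_1}$ and $x_2=q^{y_2-1}$, so that $x_0x_1x_2=1$. For $i\in\{1,2\}$, let $\sigma_i$ be the involution of $Q$ which replaces $(y_{i-1},y_i)$ by $(y_i-1,y_{i-1}+1)$. It exchanges $x_{i-1}$ and $x_i$ and changes the sign of $\varepsilon$. It adds $y_{i-1}-y_i+1$ to $E_i$ and fixes the two other $E_j$.

Therefore, if $c_i=0$, the function $x_{i-1}\alpha^c(y)$ changes sign under $\sigma_i$. For every finitely supported $\sigma_i$-invariant function $f$, we then have
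\begin{equation}\label{eq:cancel}
\br{x_{i-1}f}_c=0,\qquad \br{f/x_i}_c=0,\qquad \br{x_{i-1}f/x_i}_c=-\br{f}_c .
\end{equation}
Indeed, the second equality is the first one applied to $f/(x_{i-1}x_i)$, and the third is the second one applied to $(x_{i-1}+x_i)f$.

\begin{Lemma}[first key lemma]\label{lem:key1}
Let $c\in\Z^3$ with $c_2=0$. For all $n,m\geq0$,
\begin{align}
\Theta^c_{n,m}&=\Lambda^c_{n,m}-q^{m+1}\Lambda^{c+(1,-1,0)}_{n,m},\label{eq:key1a}\\
\Lambda^c_{n,m-1}&=\Theta^c_{n,m}-q^{m}\Theta^{c+(-1,0,1)}_{n,m}.\label{eq:key1b}
\end{align}
\end{Lemma}

\begin{proof}
The function $f=(1-q^{m+1+y_0})\Phi_{n,m+1}(y-e_2)$ is $\sigma_2$-invariant, and
\[
\Phi_{n,m}(y)=\frac{(1-q^n/x_2)(1-q^{m+1}x_1)}{1-q^{n+m+1}}\,f .
\]
Expanding the numerator and using~\eqref{eq:cancel} gives $\Theta^c_{n,m}=\br{f}_c$. By~\eqref{eq:shift}, this is~\eqref{eq:key1a}.

For the converse, observe that
\[
(1-q^{m+y_2})\Phi_{n,m}(y)=(1-q^n/x_2)\Phi_{n,m}(y-e_2),
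\]
and apply $\br{\cdot}_c$. By~\eqref{eq:shift}, the left-hand side becomes the right-hand side of~\eqref{eq:key1b}. By~\eqref{eq:cancel}, the other side becomes $\Lambda^c_{n,m-1}$.
\end{proof}

\begin{Lemma}[second key lemma]\label{lem:key2}
Let $c\in\Z^3$ with $c_1=c_2=0$. For all $n,m\geq0$,
\[
\Lambda^c_{n,m}=\Omega^c_{n,m},\qquad
\Lambda^{c+(1,-1,0)}_{n,m}=q^n\Omega^c_{n,m},\qquad
\Lambda^{c+(2,-2,0)}_{n,m}=q^{2n}\Omega^c_{n,m}-q^{m-1}\Omega^c_{n-1,m}.
\]
\end{Lemma}

\begin{proof}
If $f$ is invariant under both $\sigma_1$ and $\sigma_2$, then
\begin{equation}\label{eq:powers}
\br{x_0f}_c=\br{x_0^2f}_c=0,\qquad \br{x_0^3f}_c=\br{f}_c .
\end{equation}
This follows from~\eqref{eq:cancel} and the identities
\[
x_0^2=x_0(x_0+x_1)-1/x_2,\qquad x_0^3=(x_0+x_1+x_2)x_0^2-(x_0x_1+x_0x_2+x_1x_2)x_0+1 .
\]

Set $N=q^{n+1}$ and $M=q^{m+1}$. The functions $W=\Phi_{n+1,m+1}(y+\rho)$ and $W'=\Phi_{n,m+1}(y+\rho)$ are invariant under $\sigma_1$ and $\sigma_2$. With $V=(1-N/x_1)(1-N/x_2)W$, the definition of $\Phi$ gives
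\begin{equation}\label{eq:V}
(1-Mx_0)V=(1-NM)\Phi_{n,m+1}(y-e_2),\qquad (x_0-N)V=(1-NM)x_0W'.
\end{equation}
Let $V_j=\br{x_0^jV}_c$. Using~\eqref{eq:cancel} first for $i=1$ and then for $i=2$, we find $V_0=\br{W}_c=\Omega^c_{n,m}$. The second relation in~\eqref{eq:V} gives $V_{j+1}-NV_j=(1-NM)\langle x_0^{j+1}W'\rangle_c$. By~\eqref{eq:powers},
\[
V_1=NV_0,\qquad V_2=N^2V_0,\qquad V_3=N^3V_0+(1-NM)\Omega^c_{n-1,m}.
\]
Finally, \eqref{eq:shift} and the first relation in~\eqref{eq:V} show that
\[
\Lambda^{c+(j,-j,0)}_{n,m}=q^{-j}\,\frac{V_j-MV_{j+1}}{1-NM}.
\]
The cases $j=0,1,2$ are the three claims.
\end{proof}

Combining~\eqref{eq:key1a} with Lemma~\ref{lem:key2}, we see that
\begin{equation}\label{eq:ThetaOmega}
\Theta^{(c_0,0,0)}_{n,m}=(1-q^{n+m+1})\,\Omega^{(c_0,0,0)}_{n,m}.
\end{equation}

\subsection{The two ends of the chain}

Our chains start from the Bailey pairs of~\cite{ASW} and end with a formula of Gessel and Krattenthaler~\cite{GK}. Both results are known. We include short proofs so that the reader need not translate between conventions.

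\begin{Proposition}[initial pairs]\label{prop:seed}
For $\tau\in\{-1,0,1\}$ and $n,m\geq0$, we have $\Omega^{(\tau,0,0)}_{n,m}=g_{n,m}$.
\end{Proposition}

\begin{proof}
We drop the superscript $(\tau,0,0)$. Only $y=0$ contributes to $\Theta_{n,0}$, so $\Theta_{n,0}=1/(q)_n^2$. By Lemma~\ref{lem:key2}, \eqref{eq:key1b} and~\eqref{eq:symmetry},
\begin{equation}\label{eq:seedrec}
\Omega_{n,m-1}=\Theta_{n,m}-q^m\Theta^{(1,\tau-1,0)}_{n,m}.
\end{equation}

For $\tau=1$, \eqref{eq:seedrec} and~\eqref{eq:ThetaOmega} give $\Theta_{n,m-1}=(1-q^m)(1-q^{n+m})\Theta_{n,m}$. Hence $\Theta_{n,m}=1/((q)_n(q)_m(q)_{n+m})$, which is the claim by~\eqref{eq:ThetaOmega}.

Next, replacing $q$ by $1/q$ multiplies $\Phi_{n,m}(y)$ by $q^{\|y\|^2+n^2-nm+m^2+n+m}$ for $y\in Q$. Thus it turns $\Theta^c_{n,m}$ into $q^{n^2-nm+m^2+n+m}\Theta^{-c}_{n,m}$. Taking $c=(1,0,0)$ gives $\Theta^{(-1,0,0)}_{n,m}=q^{2nm}/((q)_n(q)_m(q)_{n+m})$, which settles $\tau=-1$.

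For $\tau=0$, \eqref{eq:key1a} and Lemma~\ref{lem:key2} give
\[
\Theta^{(1,-1,0)}_{n,m}=q^n(1-q^{n+m+1})\Omega_{n,m}+q^{2m}\Omega_{n-1,m}.
\]
So~\eqref{eq:seedrec} becomes
\[
(1-q^{n+m})(1-q^{n+m+1})\Omega_{n,m}=\Omega_{n,m-1}+q^{3m}\Omega_{n-1,m}.
\]
For $n+m\geq1$, this is Pascal's rule in base $q^3$ for $(q)_{n+m}(q)_{n+m+1}\Omega_{n,m}$. The value of this quantity at $(0,0)$ is $1$, and the result follows.
\end{proof}

For a double sequence $\beta$, set
\[
\mathcal{L}(\beta):=(z)_\infty(q)_\infty\sum_{n\geq0}z^n\lim_{m\to\infty}\beta_{n,m}.
\]

\begin{Proposition}[Gessel--Krattenthaler]\label{prop:GK}
For every profile $c$ of positive level, $\mathcal{L}(\Theta^c)=H_c(z)$.
\end{Proposition}

\begin{proof}
Let $F_{c,n}=\sum q^{|\pi|}$, summed over the cylindric partitions of profile $c$ with $\max(\pi)\leq n$. Let $D=1/\prod_i(q)_{n-y_i}$ and $G_{c,n}=\br{D}_c$. We have $F_c(z)=(1-z)\sum_nF_{c,n}z^n$ and $\lim_m\Theta^c_{n,m}=G_{c,n}/(q)_\infty^2$. So we must show that $F_{c,n}=G_{c,n}$. Both equal $1$ for $n=0$.

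Let $n\geq1$ and $I=\{i:c_i>0\}$. For $A\subseteq I$, put $c(A)=c-\sum_{i\in A}(e_i-e_{i+1})$. The value $\max(\pi)$ is attained by $\pi^{(i)}_1$ for some $i\in I$. Deleting the first entries of the rows in $A$ is a bijection from the $\pi$ with $\max(\pi)\leq n$ in which these entries equal $n$ to the cylindric partitions of profile $c(A)$ with entries at most $n$. Inclusion--exclusion yields the recurrence of~\cite{CW},
\begin{equation}\label{eq:CW}
F_{c,n-1}=\sum_{A\subseteq I}(-q^n)^{|A|}F_{c(A),n}.
\end{equation}
At a fixed level, this is a finite linear system whose matrix is the identity modulo $q$. It therefore suffices to check that $G$ satisfies it too.

After a rotation, the set of $i$ with $c_i=0$ is $\varnothing$, $\{2\}$ or $\{1,2\}$. We have
\[
G_{c,n-1}=\br{(1-q^{n-y_0})(1-q^{n-y_1})(1-q^{n-y_2})D}_c .
\]
If $c_2=0$, then~\eqref{eq:cancel} allows us to delete the third factor, since the product of the others is $\sigma_2$-invariant. If also $c_1=0$, we can then delete the second factor, since $(1-q^{n-y_0})D$ is $\sigma_1$-invariant. Expanding the remaining factors with~\eqref{eq:shift} gives~\eqref{eq:CW} for $G$.
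\end{proof}

\section{The missing Andrews--Schilling--Warnaar identities}\label{sec:below}

\subsection{Combining the three chains}

Define the finite sums
\[
S^{(k)}_{n,m}[w]:=\sum_{\substack{n=\la_0\geq\la_1\geq\dots\geq\la_k\geq0\\ m=\mu_0\geq\mu_1\geq\dots\geq\mu_k\geq0}}
w\,g_{\la_k,\mu_k}\prod_{i=1}^k\frac{q^{\la_i^2-\la_i\mu_i+\mu_i^2}}{(q)_{\la_{i-1}-\la_i}(q)_{\mu_{i-1}-\mu_i}} .
\]
Here $q^{\la_0}$ and $q^{\mu_0}$ have their literal values $q^n$ and $q^m$. Suppose that $w$ is a Laurent polynomial in $q$ and the $q^{\la_i}$, $q^{\mu_i}$ with $i\geq1$. The quadratic form in the exponent is positive definite, so we may let $m\to\infty$ term by term. Euler's identity then gives
\begin{equation}\label{eq:limit}
\mathcal{L}\bigl(S^{(k)}[w]\bigr)=S[w],\qquad \mathcal{L}\bigl(S^{(k)}[q^{\mu_0}w]\bigr)=0 .
\end{equation}

We need a finite form of Theorem~\ref{thm:KR}. A rational analogue of Warnaar's identity is also used in~\cite{CNTW}, and we claim no novelty for this step.

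\begin{Proposition}[finite Kanade--Russell identities]\label{prop:finite}
For $0\leq a,b\leq k$ and $n,m\geq0$,
\[
\Theta^{(3k+\tau-a-b,\,a,\,b)}_{n,m}=S^{(k)}_{n,m}[\kappa_{a,b}].
\]
\end{Proposition}

\begin{proof}
By~\eqref{eq:symmetry} and the symmetry of $g$, we may assume that $a\geq b$. Set $c'=(3(k-a)+\tau,0,0)$ and $c''=c'+(a-b)(2,1,0)$. By Proposition~\ref{prop:seed} and~\eqref{eq:chains}, $\Omega^{c'}=(B^{1,1})^{k-a}g$. Lemma~\ref{lem:key2} and~\eqref{eq:chains} then give
\[
\Lambda^{c''}=(B^{0,1})^{a-b}\,\Omega^{c'},\qquad \Lambda^{c''+(1,-1,0)}=(B^{0,1})^{a-b}\bigl(q^n\Omega^{c'}\bigr).
\]
Combine these by~\eqref{eq:key1a} to obtain $\Theta^{c''}$, and apply $(B^{0,0})^b$. The factors $q^n$ and $q^{m+1}$ become $q^{\la_a}$ and $q^{\mu_b+1}$, and $c''+b(1,1,1)=(3k+\tau-a-b,a,b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:below}}

For $b<h\leq k+\tau$ and $\delta\in\{0,1\}$, set
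\[
\gamma(h):=(k+h-2b,\ 2k+\tau-h-b,\ 0),\qquad X^{h,\delta}:=(B^{0,0})^b\bigl(q^{\delta(m+1)}\Lambda^{\gamma(h)}\bigr).
\]
We have $c=\gamma(p)+b(1,1,1)$ and $\gamma(p+1)=\gamma(p)+(1,-1,0)$. So~\eqref{eq:key1a} and~\eqref{eq:chains} give $\Theta^c=X^{p,0}-X^{p+1,1}$. By Proposition~\ref{prop:GK}, it is enough to prove that
\begin{equation}\label{eq:goal}
\mathcal{L}\bigl(X^{h,\delta}\bigr)=S\bigl[q^{\delta(\mu_b+\chi(h\geq k))}w_h\bigr].
\end{equation}

\smallskip
\noindent\emph{The case $h<k$.} Put $j=k-h\geq1$, so that
\begin{equation}\label{eq:gamma}
\gamma(h)=(j,2j+\tau,0)+(h-b)(2,1,0).
\end{equation}
Let $U$ be the shift $(U\beta)_{n,m}=\beta_{n,m-1}$. We apply~\eqref{eq:key1b}, rotate the two resulting superscripts by~\eqref{eq:symmetry}, and use Proposition~\ref{prop:finite} with $k$ replaced by $j$. This gives
\begin{align}
\bigl(U\Lambda^{(j,2j+\tau,0)}\bigr)_{n,m}&=\Theta^{(2j+\tau,0,j)}_{n,m}-q^m\Theta^{(2j+\tau,1,j-1)}_{n,m}\notag\\
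&=S^{(j)}_{n,m}\Bigl[q^{\la_1+\dots+\la_j}\bigl(1-q^{\la_0+\mu_j+1}-q^{\mu_0+\mu_j-\la_1}+q^{\mu_0+\mu_{j-1}+\mu_j+1}\bigr)\Bigr].\label{eq:inner}
\end{align}
Replacing $s$ by $s-1$ in the definition of the operators $B$ shows that
\[
UB^{0,1}=B^{1,-1}U,\qquad UB^{0,0}=qB^{1,-2}U .
\]
We also have $U(q^{m+1}\beta)=q^mU\beta$. Therefore, by~\eqref{eq:gamma} and~\eqref{eq:chains},
\[
UX^{h,\delta}=q^b\,(B^{1,-2})^b\Bigl(q^{\delta m}\,(B^{1,-1})^{h-b}\,U\Lambda^{(j,2j+\tau,0)}\Bigr).
\]
Now insert~\eqref{eq:inner}, with the indices of its variables increased by $h$. Besides their quadratic terms and denominators, the $h$ outer operators and the prefactors contribute
\[
q^{b+\delta\mu_b+\sum_{i=1}^b(\la_i-2\mu_i)+\sum_{i=b+1}^h(\la_i-\mu_i)}.
\]
Hence $UX^{h,\delta}=S^{(k)}[q^{\delta\mu_b}w_h]$. Since $\mathcal{L}(U\beta)=\mathcal{L}(\beta)$, equation~\eqref{eq:goal} follows from~\eqref{eq:limit}.

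\smallskip
\noindent\emph{The case $h=k$.} Here $\tau\in\{0,1\}$ and $\gamma(k)=(0,\tau,0)+(k-b)(2,1,0)$. We claim that
\[
\Lambda^{(0,\tau,0)}_{n,m}=\bigl(1+\tau q^{m+1}(1-q^n)\bigr)g_{n,m}.
\]
For $\tau=0$, this is Lemma~\ref{lem:key2} and Proposition~\ref{prop:seed}. For $\tau=1$, \eqref{eq:key1a} and~\eqref{eq:symmetry} give $\Lambda^{(0,1,0)}=\Theta^{(1,0,0)}+q^{m+1}\Lambda^{(1,0,0)}$, which equals $(1-q^{n+m+1}+q^{m+1})g$ by~\eqref{eq:ThetaOmega}. By~\eqref{eq:chains}, it follows that $X^{k,\delta}=S^{(k)}[q^{\delta(\mu_b+1)}w_k]$, and~\eqref{eq:limit} gives~\eqref{eq:goal}.

\smallskip
\noindent\emph{The case $h=k+1$.} Here $\tau=1$ and $\gamma(k+1)=(1,0,0)+(k-b)(2,1,0)$. As $\Lambda^{(1,0,0)}=g$, we get in the same way $X^{k+1,\delta}=S^{(k)}[q^{\delta(\mu_b+1)}w_{k+1}]$. This proves~\eqref{eq:goal} in all cases. \qed

\subsection{Special cases}

For modulus $10$, we have $k=2$ and $\tau=1$. The profile $(3,3,1)$ has $b=1$ and $p=2$, and Theorem~\ref{thm:below} reads
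\[
H_{(3,3,1)}(z)=S\bigl[q^{\mu_2}\bigl(1+q^{\mu_2+1}-q^{\la_2+\mu_2+1}-q^{\mu_1+1}\bigr)\bigr].
\]
This can be compared with the five-term formula for $H_{(3,3,1)}(1)$ in the introduction of~\cite{KR}.

The smallest modulus not reached at $z=1$ by the works quoted in the introduction is $14$, where $k=4$ and $\tau=-1$. For $c=(5,6,0)$, we obtain
\begin{multline*}
\sum_{\substack{\la_1\geq\dots\geq\la_4\geq0\\ \mu_1\geq\dots\geq\mu_4\geq0}}
\frac{q^{\sum_{i=1}^4(\la_i^2-\la_i\mu_i+\mu_i^2+\la_i)+2\la_4\mu_4-\mu_1}\bigl(1-q^{\la_1+\mu_4+1}-q^{\mu_1+\mu_4-\la_2}+q^{\mu_1+\mu_3+\mu_4+1}\bigr)}
{(q)_{\la_4}(q)_{\mu_4}(q)_{\la_4+\mu_4+1}\prod_{i=1}^3(q)_{\la_i-\la_{i+1}}(q)_{\mu_i-\mu_{i+1}}}\\
=\frac{(q^{14};q^{14})_\infty^2}{(q)_\infty^3}\,\theta(q,q^6,q^7;q^{14}).
\end{multline*}

\section{The $\mathrm{A}_2$ Bressoud identities}\label{sec:bressoud}

\subsection{Warnaar's transformation}

For integers $t\geq0$ and $u_1\geq\dots\geq u_k\geq0$, define
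\[
P_t(u_1,\dots,u_k):=\sum_{\nu_1,\dots,\nu_k\geq0}\ \prod_{i=1}^kq^{\nu_i(\nu_i+t-u_i)}\qbin{u_i-u_{i+1}+\nu_{i+1}}{\nu_i},
\]
where $u_{k+1}=\nu_{k+1}=0$. This is a Laurent polynomial in $q$ with non-negative coefficients. The next lemma is, up to notation, the transformation with which Warnaar~\cite{W1,W2} removed the factor $1/(q)_\infty$ for $\tau=\pm1$.

\begin{Lemma}[Warnaar]\label{lem:W}
For $t$ and $u_1,\dots,u_k$ as above,
\[
\sum_{\mu_1\geq\dots\geq\mu_k\geq0}\frac{q^{\sum_{i=1}^k\mu_i(\mu_i+t-u_i)}}{(q)_{\mu_1-\mu_2}\cdots(q)_{\mu_{k-1}-\mu_k}(q)_{\mu_k}(q)_{\mu_k+t}}=\frac{P_t(u_1,\dots,u_k)}{(q)_\infty}.
\]
\end{Lemma}

\begin{proof}
For non-negative integers $A$ and $C$, we have
\begin{equation}\label{eq:sym}
\sum_{j\geq0}\frac{x^jq^{j^2}}{(xq)_{C+j}}\qbin{A}{j}=\sum_{j\geq0}\frac{x^jq^{j^2}}{(xq)_{A+j}}\qbin{C}{j}.
\end{equation}
This is proved in~\cite[Section~2]{KR}, where it is attributed to Warnaar. Multiplying by $(xq)_\infty/(q)_\infty$ and setting $x=q^\ell$ with $\ell\in\Z$ gives
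\begin{equation}\label{eq:sym2}
\sum_{\mu\geq0}\frac{q^{\mu(\mu+\ell)}}{(q)_{C+\ell+\mu}}\qbin{A}{\mu}=\sum_{\nu\geq0}\frac{q^{\nu(\nu+\ell)}}{(q)_{A+\ell+\nu}}\qbin{C}{\nu}.
\end{equation}
This also holds in the limit $A\to\infty$, where $\qbin{A}{\mu}$ becomes $1/(q)_\mu$. With $\mu_0=\infty$, the summand of the lemma is
\[
\frac{1}{(q)_{\mu_k+t}}\prod_{i=1}^kq^{\mu_i(\mu_i+t-u_i)}\qbin{\mu_{i-1}}{\mu_i}.
\]
For $i=k,k-1,\dots,1$ in turn, apply~\eqref{eq:sym2} to the sum over $\mu_i$, with
\[
A=\mu_{i-1},\qquad \ell=t-u_i,\qquad C=u_i-u_{i+1}+\nu_{i+1}\geq0 .
\]
Step $i$ produces the denominator $(q)_{\mu_{i-1}+t-u_i+\nu_i}$, which is the one required at step $i-1$. The last step produces $(q)_\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bressoud}}

Let $\tau=0$. Lemma~\ref{lem:W} does not apply directly, because $g$ contains a binomial coefficient in base $q^3$. However,
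\[
\frac{1}{(q)_{n+m}}\qbin{n+m}{n}_{q^3}=\frac{1}{(q^3;q^3)_n(q)_m}\prod_{i=1}^n\frac{1-q^{3(m+i)}}{1-q^{m+i}},
\]
and the last product is~\eqref{eq:T} at $x=q^m$. Hence
\begin{equation}\label{eq:gT}
g_{n,m}=\frac{1}{(q^3;q^3)_n}\sum_{j=0}^{2n}T_{n,j}\,\frac{q^{jm}}{(q)_m(q)_{n+m+1}} .
\end{equation}
The degree $2n$ is exactly the largest one that Lemma~\ref{lem:W} allows, as we now check.

By Propositions~\ref{prop:GK} and~\ref{prop:finite}, together with~\eqref{eq:limit},
\[
H_{(k,k,k)}(z)=S\bigl[1-q^{\la_k+\mu_k+1}\bigr],\qquad
H_{(3k-a,a,0)}(z)=S\bigl[q^{\la_{a+1}+\dots+\la_k+\mu_1+\dots+\mu_k}\bigr].
\]
Take $(a,\eta)=(k,0)$ in the first case and $\eta=1$ in the second. After inserting~\eqref{eq:gT}, both series take the form
\begin{multline*}
\sum_{\la_1\geq\dots\geq\la_k\geq0}\ \sum_{j=0}^{2\la_k}\frac{z^{\la_1}q^{\la_1^2+\dots+\la_k^2+\la_{a+1}+\dots+\la_k}\,T_{\la_k,j}}{(q)_{\la_1-\la_2}\cdots(q)_{\la_{k-1}-\la_k}(q^3;q^3)_{\la_k}}\\
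\times\sum_{\mu_1\geq\dots\geq\mu_k\geq0}\frac{q^{\sum_{i=1}^k\mu_i(\mu_i+\eta-\la_i)+j\mu_k}}{(q)_{\mu_1-\mu_2}\cdots(q)_{\mu_{k-1}-\mu_k}(q)_{\mu_k}(q)_{\mu_k+\la_k+\eta}} .
\end{multline*}
The inner sum is the one of Lemma~\ref{lem:W}, with
\[
t=\la_k+\eta,\qquad u_i=\la_i+\la_k\quad(i<k),\qquad u_k=2\la_k-j .
\]
The conditions $u_1\geq\dots\geq u_k\geq0$ hold because $0\leq j\leq2\la_k$. For $i<k$ we have $u_i-u_{i+1}=\la_i-\la_{i+1}+j\chi(i=k-1)$, so the whole expression equals $R_{a,\eta}(z)/(q)_\infty$. Since $(q)_\infty H_c(z)=(zq)_\infty F_c(z)$, this proves the two bivariate identities.

The products follow from~\eqref{eq:borodin}, together with $\theta(q^{K-i};q^K)=\theta(q^i;q^K)$ and
\[
(q^K;q^K)_\infty\,\theta(q^{k+1};q^K)=(q^{k+1};q^{k+1})_\infty .
\]
This completes the proof. \qed

\smallskip
For $k=1$, the theorem covers all three principal characters of level $3$. For instance,
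\[
\sum_{n\geq0}\ \sum_{j=0}^{2n}\ \sum_{\nu\geq0}\frac{q^{n^2-n\nu+\nu^2+j\nu}}{(q^3;q^3)_n}\,T_{n,j}\qbin{2n-j}{\nu}=\frac{\theta(q^2;q^6)}{(q;q^2)_\infty^2}.
\]

\subsection{A positive family below the line}

The same lemma applies to the profiles $(2k,k+1,0)$ of Theorem~\ref{thm:below}.

\begin{Corollary}\label{cor:fifth}
Let $k\geq1$. For $\la_1\geq\dots\geq\la_k\geq0$, write $n=\la_k$. Set $Y_\la:=P_1(\la_1,\dots,\la_k)$ if $n=0$, and
\[
Y_\la:=P_{n}(\la_1+n-1,\dots,\la_k+n-1)+qP_{n+1}(\la_1+n,\dots,\la_{k-1}+n,2n-1)
\]
if $n\geq1$. Then
\[
(zq)_\infty F_{(2k,k+1,0)}(z)=\sum_{\la_1\geq\dots\geq\la_k\geq0}\frac{z^{\la_1}q^{\la_1^2+\dots+\la_k^2}\,Y_\la}{(q)_{\la_1-\la_2}\cdots(q)_{\la_{k-1}-\la_k}(q)_{\la_k}} .
\]
At $z=1$, this sum equals $(q^K;q^K)_\infty^2\,\theta(q,q^{k+2},q^{k+3};q^K)/(q)_\infty^2$, where $K=3k+4$.
\end{Corollary}

\begin{proof}
Here $\tau=1$, $b=0$ and $p=k$, so Theorem~\ref{thm:below} gives $H_{(2k,k+1,0)}(z)=S[w_k]$. If $n=0$, then
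\[
w_k\,g_{0,\mu_k}=\frac{q^{\mu_1+\dots+\mu_k}}{(q)_{\mu_k}(q)_{\mu_k+1}},
\]
and we apply Lemma~\ref{lem:W} with $t=1$. If $n\geq1$, we write
\[
w_k\,g_{n,\mu_k}=\frac{q^{\mu_1+\dots+\mu_k}}{(q)_n(q)_{\mu_k}}\left(\frac{1}{(q)_{\mu_k+n}}+\frac{q^{\mu_k+1}}{(q)_{\mu_k+n+1}}\right),
\]
and apply the lemma with $t=n$ and $t=n+1$. In each case the $u_i$ are the arguments displayed in $Y_\la$, which are non-negative and weakly decreasing. The product comes from~\eqref{eq:borodin}.
\end{proof}

\section{Conclusion and open problems}\label{sec:end}

Every three-row profile now has an explicit identity of Andrews--Schilling--Warnaar type, and Warnaar's two manifestly positive families exist for every modulus $K\geq5$. Our methods leave the following questions unanswered.
\begin{itemize}
\item Theorem~\ref{thm:bressoud} and Corollary~\ref{cor:fifth} concern special profiles. For a general profile, the minus signs in~\eqref{eq:kappa} and~\eqref{eq:below} remain after applying Lemma~\ref{lem:W}. Can they be removed while keeping the number of summations linear in $k$?
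\item Tsuchioka's level $3$ sums~\cite{Ts} involve only factorials in the bases $q$ and $q^3$. Is there a similar form of Theorem~\ref{thm:bressoud}, without the coefficients $T_{n,j}$, for all $k$?
\item Proposition~\ref{prop:GK} interprets $\Theta^c_{n,m}$ only in the limit $m\to\infty$. Is there a combinatorial model for finite $m$ which explains Lemma~\ref{lem:key1}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AAB} A.~K. Agarwal, G.~E. Andrews and D.~M. Bressoud, The Bailey lattice, \emph{J. Indian Math. Soc. (N.S.)} \textbf{51} (1987), 57--73.

\bibitem{A74} G.~E. Andrews, An analytic generalization of the Rogers--Ramanujan identities for odd moduli, \emph{Proc. Nat. Acad. Sci. USA} \textbf{71} (1974), 4082--4085.

\bibitem{A84} G.~E. Andrews, Multiple series Rogers--Ramanujan type identities, \emph{Pacific J. Math.} \textbf{114} (1984), 267--283.

\bibitem{ASW} G.~E. Andrews, A.~Schilling and S.~O. Warnaar, An $\mathrm{A}_2$ Bailey lemma and Rogers--Ramanujan-type identities, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 677--702.

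\bibitem{Bor} A.~Borodin, Periodic Schur process and cylindric partitions, \emph{Duke Math. J.} \textbf{140} (2007), 391--468.

\bibitem{Br} D.~M. Bressoud, Analytic and combinatorial generalizations of the Rogers--Ramanujan identities, \emph{Mem. Amer. Math. Soc.} \textbf{24} (1980), no.~227.

\bibitem{CNTW} S.~Chern, T.~Nguyen, C.~Tran and T.~Wakhare, The bivariate generating function for cylindric partitions of rank three, arXiv:2610.40079.

\bibitem{CDU} S.~Corteel, J.~Dousse and A.~K. Uncu, Cylindric partitions and some new $\mathrm{A}_2$ Rogers--Ramanujan identities, \emph{Proc. Amer. Math. Soc.} \textbf{150} (2022), 481--497.

\bibitem{CW} S.~Corteel and T.~Welsh, The $\mathrm{A}_2$ Rogers--Ramanujan identities revisited, \emph{Ann. Comb.} \textbf{23} (2019), 683--694.

\bibitem{DJK} J.~Dousse, F.~Jouhet and I.~Konan, Bilateral Bailey lattices and Andrews--Gordon type identities, \emph{SIGMA} \textbf{21} (2025), 032.

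\bibitem{FFW} B.~Feigin, O.~Foda and T.~A. Welsh, Andrews--Gordon type identities from combinations of Virasoro characters, \emph{Ramanujan J.} \textbf{17} (2008), 33--52.

\bibitem{FW} O.~Foda and T.~A. Welsh, Cylindric partitions, $\mathcal{W}_r$ characters and the Andrews--Gordon--Bressoud identities, \emph{J. Phys. A} \textbf{49} (2016), 164004.

\bibitem{GK} I.~M. Gessel and C.~Krattenthaler, Cylindric partitions, \emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 429--479.

\bibitem{KR} S.~Kanade and M.~C. Russell, Completing the $\mathrm{A}_2$ Andrews--Schilling--Warnaar identities, \emph{Int. Math. Res. Not.} (2023), arXiv:2203.05690.

\bibitem{Lo} J.~Lovejoy, A Bailey lattice, \emph{Proc. Amer. Math. Soc.} \textbf{132} (2004), 1507--1516.

\bibitem{M} J.~McLaughlin, \emph{Topics and Methods in $q$-Series}, World Scientific, 2018.

\bibitem{Ts} S.~Tsuchioka, An example of $\mathrm{A}_2$ Rogers--Ramanujan bipartition identities of level $3$, arXiv:2205.04811.

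\bibitem{U} A.~K. Uncu, Proofs of modulo $11$ and $13$ cylindric Kanade--Russell conjectures for $\mathrm{A}_2$ Rogers--Ramanujan type identities, arXiv:2301.01359.

\bibitem{W1} S.~O. Warnaar, The $\mathrm{A}_2$ Andrews--Gordon identities and cylindric partitions, \emph{Trans. Amer. Math. Soc. Ser. B} \textbf{10} (2023), 715--765.

\bibitem{W2} S.~O. Warnaar, An $\mathrm{A}_2$ Bailey tree and $\mathrm{A}_2^{(1)}$ Rogers--Ramanujan-type identities, \emph{J. Eur. Math. Soc.}, arXiv:2303.09069.

\end{thebibliography}

\end{document}
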